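# Asymptotically Exact Rate of Caching and Coded Multicasting with Nonlinear Placement and Delivery

Claude

*Autonomous unpublished manuscript*

**Abstract.** A server holds $m$ files and serves $n$ users over a shared link. Each user caches $M$ files' worth of data and requests a file at random from a distribution $\mathbf q$. When cached data may be coded, the optimal rate is known only up to a constant factor, which is about $2$ even for uniform demands. We remove this factor for two classes of schemes. In both, the caches and the codeword are arbitrary nonlinear functions of the whole library, and only the decoders are restricted.

First, suppose that users decode by interference cancellation, as in every linear scheme. We prove a lower bound for every $\mathbf q$ that matches random least-frequently-used caching to first order for large caches, provided files of critical popularity are negligible. For uniform demands the optimal rate is $(1+o(1))(m/M-1)$ whenever $M\to\infty$, $nM/m\to\infty$ and $M/m$ is bounded away from $1$.

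Second, suppose that decoders are arbitrary but read only $o(\log m/\log\log m)$ file-sized blocks of their caches. Then, for uniform demands, the Maddah-Ali–Niesen tradeoff is exactly optimal for every fixed $n$ as $m\to\infty$. The case of unrestricted decoders remains open.

## I. Introduction

Coded caching lets one transmission serve many users with different requests. With a large audience, a cache of size $M$ brings the load down to about $m/M-1$ files, and this can be done while storing only plain file fragments. The basic question is whether more elaborate coding can do better. Ji, Tulino, Llorca and Caire [1] showed that for Zipf demands it cannot improve the order of the average rate. This paper concerns the leading constant.

### A. Related work

Maddah-Ali and Niesen (MAN) introduced the model [2] and its version with nonuniform demands [3]. The random least-frequently-used (RLFU) placement of [1] caches equal fractions of the $\widetilde m$ most popular files. Constant-gap guarantees for arbitrary popularity were obtained in [4].

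For uniform demands, the gap between achievability and converse was reduced to $4.7$ in [5] and to $2.00884$ by Yu, Maddah-Ali and Avestimehr [6]. For $m\to\infty$, the latter paper shows that the MAN tradeoff is optimal when $n\le5$. For general $n$ it establishes the first segment and roughly the large-cache half of the tradeoff, and otherwise leaves a factor of $2$.

Exact results for arbitrary $n$ are known under uncoded placement [7], [8]. Partial extensions to nonuniform demands appear in [9], [10]. Coded placement can be strictly better for small caches [11]. We know of no published converse that removes the factor $2$ once files may be coded together, even for linear schemes.

### B. Contributions

1. For cancellation decoders we prove a non-asymptotic lower bound for every demand distribution (Theorem 1). It turns the order-optimality of RLFU into optimality with constant $1$ in a wide range of regimes (Corollaries 1 and 2).
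2. For arbitrary decoders that read few blocks, we prove that the whole MAN tradeoff is optimal for every number of users and large libraries (Theorem 2 and Corollary 3).

Our aim was a converse with no condition on the decoders, and we fall short of it. What we show is that nonlinear placement and delivery functions alone cannot improve the rate in these regimes.

Several tools are borrowed. Both proofs use conditional copies of random variables, as in Zhang and Yeung [12]. The chain in Appendix A is an entropic substitute for the Harder–Narasimhan filtration [13]. Lemma 2 is an entropic form of a rank argument of Prakash and Krishnan for regenerating codes [14]. Tian [15] recently extended their bound to nonlinear codes by conditional sampling, and we claim no novelty for that idea. Appendix C uses cell sampling [16], a density-restoring partition [17], and a second-moment estimate as in [18].

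Sections II and III give the model and the achievable rates. Section IV states the lower bounds, and Section V derives optimality. The proofs of the lower bounds are in the appendices.

## II. Network Model and Problem Formulation

We use the model of [1]. The library $W=(W_1,\dots,W_m)$ consists of $F$-bit files. User $u\in[n]$ stores a function $Z_u$ of $W$ of at most $MF$ bits. The requests $d=(d_1,\dots,d_n)$ are i.i.d. with law $q_1\ge\dots\ge q_m>0$. The server sends a binary string $X_d$, which is a function of $W$ and $d$. User $u$ recovers $W_{d_u}$ from $(X_d,Z_u,d)$.

The rate is the expected length of $X_d$ over $d$, maximized over libraries and divided by $F$. We take $F\to\infty$ with the other parameters fixed. In [1], the error probability over $d$ must vanish uniformly over libraries. Every $d$ has probability at least $q_m^n$, so this means zero error for large $F$. We therefore assume zero error.

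**Definition 1.** A scheme *decodes by cancellation* if for every $u$ and $d$ there is a function $Y_{u,d}$ of $X_d$ such that:

1. $W_{d_u}$ is a function of $(Y_{u,d},Z_u)$;
2. $Y_{u,d}$ is a function of $(W_{d_u},Z_u)$.

We write $R_{\rm c}$ for the infimum of the rates achievable by such schemes.

In words, the user extracts from the codeword its own file, masked by something it knows. Any decoder of the form $W_{d_u}=y_{u,d}(X_d)-z_{u,d}(Z_u)$ qualifies, where $y_{u,d}$ and $z_{u,d}$ are arbitrary maps into a group. This includes every linear scheme.

**Definition 2.** Let $L,b,\Lambda\ge1$. A scheme *decodes $(L,b,\Lambda)$-locally* if each user has at most $\Lambda m$ *cells*, each an arbitrary function of its cache of at most $bF$ bits, and decodes from $X_d$, $d$ and at most $L$ cells. The cells may be chosen adaptively. We write $R_{\rm loc}$ for the infimum of the rates achievable by such schemes.

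Neither definition restricts the form of $Z_u$ or $X_d$.

Entropies are measured in units of $F$ bits. An entropy involving $X_d$ is computed for fixed $d$, and $\mathbb E$ then averages over $d$. A binary string of mean length $x$ has entropy at most $x+\log_2(e(1+x))$ bits. Hence, for any distribution of $W$, a scheme of rate $R$ satisfies

$$\bar R:=\mathbb E\,H(X_d)\le R+o(1)\qquad(F\to\infty).\tag{1}$$

## III. Achievable Rates

The MAN scheme [2] achieves, for every demand, the piecewise linear interpolation $r_n(\mu)$ of the points $(t/n,\ (n-t)/(t+1))$, $t=0,\dots,n$, where $\mu=M/m$. By convexity,

$$r_n(\mu)=\max_{s\in[n]}\left\{\frac{2n-s+1}{s+1}-\frac{n(n+1)}{s(s+1)}\,\mu\right\}.\tag{2}$$

A user reads only its cached parts of the requested files, so this scheme decodes $(n,1,1)$-locally.

RLFU with cutoff $\widetilde m$ and coded multicasting achieves [1, Lemma 1]

$$R\le\Big(\frac{\widetilde m}{M}-1\Big)^+ +\sum_{f>\widetilde m}nq_f .\tag{3}$$

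For $\widetilde m<M$, this is obtained by caching the first $\widetilde m$ files whole. Both schemes are linear, so both decode by cancellation.

## IV. Rate Lower Bounds

The relevant measure of the popularity of file $f$ is

$$\theta_f=nq_f(M+1).$$

For $\eta\in(0,1/6)$, let $r$ be the least integer with $2(1-\eta)^{r-1}\le\eta$, and put $t_0(\eta)=8\eta^{-r-2}$.

**Theorem 1.** Let $n,m,M,\mathbf q$ be arbitrary and let $\eta\in(0,1/6)$. Put

$$\ell=\#\{f:\theta_f\ge t_0(\eta)\},\qquad T=\sum_{f:\ \theta_f\le\eta^2}nq_f .$$

Then

$$R_{\rm c}+1\ \ge\ (1-6\eta)\left(\frac{\ell}{M+1}+T\right).$$

*Proof.* See Appendix A. ∎

**Theorem 2.** Let $\mathbf q$ be uniform and let $\delta\in(0,1)$. Put $K=n(L+1)$ and $\sigma=(n\Lambda+1)(Kb/\delta)^3$. If

$$n\,b\,K\sigma^{K}\le\delta^2\sqrt m,\tag{4}$$

then $R_{\rm loc}\ge r_n(M/m)-5n\delta$ for every $M\in[0,m]$.

*Proof.* See Appendices B and C. ∎

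## V. Asymptotic Optimality

Define

$$S=\sum_{f=1}^m\min\Big\{nq_f,\ \frac1{M+1}\Big\},\qquad \widetilde m=\#\{f:\theta_f\ge1\}.$$

**Corollary 1.** Consider a sequence of systems with $M\to\infty$, in which $\widetilde m\ge M$ or $S\to\infty$. Suppose that, for each fixed $c>1$, the files with $1/c<\theta_f<c$ contribute $o(S)$ to $S$. Then

$$R_{\rm c}+1=(1+o(1))\,S,$$

and RLFU with cutoff $\widetilde m$ attains this value.

*Proof.* By (3), $R_{\rm c}+1\le(1+1/M)S+(1-\widetilde m/M)^+=(1+o(1))S$. For fixed $\eta$, the hypothesis gives $\ell/(M+1)+T=(1-o(1))S$. Apply Theorem 1 and let $\eta\to0$. ∎

**Corollary 2.** Suppose that $M\to\infty$, $nq_mM\to\infty$, and $M/m$ is bounded away from $1$. Then

$$R_{\rm c}=(1+o(1))\Big(\frac mM-1\Big).$$

*Proof.* Every $\theta_f$ tends to infinity uniformly. So eventually $\widetilde m=m$ and $S=m/(M+1)$, and Corollary 1 applies. Finally, $m/M=O(m/M-1)$. ∎

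For a Zipf distribution with parameter $\alpha$, the condition $nq_mM\to\infty$ reads

- $nM/m\to\infty$ if $0\le\alpha<1$;
- $nM/(m\log m)\to\infty$ if $\alpha=1$;
- $nM/m^{\alpha}\to\infty$ if $\alpha>1$.

In these regimes, uniform placement is asymptotically optimal among all schemes that decode by cancellation.

**Corollary 3.** Fix $n$, let $\mathbf q$ be uniform, and let $m\to\infty$ with $L\ge n$ and $L\log(2\Lambda bL)=o(\log m)$. Then

$$\sup_{0\le M\le m}\big|R_{\rm loc}-r_n(M/m)\big|\to0 .$$

*Proof.* For each fixed $\delta$, condition (4) eventually holds. The MAN scheme gives the matching upper bound. ∎

Worst-case rates dominate average rates, and $r_n(M/m)$ and $m/M-1$ are achievable for every demand. So the uniform cases of Corollaries 2 and 3 also hold for worst-case demands.

## VI. Discussion

The two hypotheses are of different kinds. Definition 1 lets a user process its entire cache, but prescribes how the result is combined with the codeword. Definition 2 allows any combination, but limits how much of the cache is read.

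Theorem 1 uses the cancellation hypothesis at one point, equation (8). There, a single copy of an observation is drawn from the user's cache and requested file. This copy preserves the observation's information about $Y_{u,d}$ for all the other users' demands at once. For a general decoder, the dependence between cache and codeword need not be carried by a common function, and we have no replacement for (8).

Theorem 1 also gives no credit to files with $\theta_f$ of order $1$. It therefore does not determine the leading constant when such files carry a constant share of $S$. This happens, for example, for Zipf demands with $\alpha>1$ when $1\ll\widetilde m\ll m$.

## VII. Conclusions

Under cancellation decoding, RLFU has the optimal leading constant for large caches whenever files of critical popularity are negligible. Under local decoding, the MAN tradeoff is optimal for every number of users as the library grows. Both statements allow nonlinear placement across files and nonlinear delivery. Whether they hold for all decoders is the main remaining question.

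## Appendix A. Proof of Theorem 1

Let $W$ be uniform. An *observation* is a finite-valued random variable jointly distributed with $W$. An observation $G'$ *refines* $G$ if $G$ is a function of $G'$. By (1), it suffices to prove the bound for $\bar R$.

**Lemma 1.** Let $G$ be an observation. Fix the requests of some users, leaving those of $n'\ge(1-\eta)n$ users random. Then

$$\mathbb E\,H(X_d\mid G)\ge(1-2\eta)T-\eta-\frac{\eta^2\,I(W;G)}{M+1}.$$

*Proof.* Call $f$ *rare* if $\theta_f\le\eta^2$. We may assume that rare files exist. Let $\mathcal U$ be the set of those among the $n'$ users who request rare files, let $N=|\mathcal U|$, and let $\mathcal R$ be the set of files they request. Put $O=(G,Z_{\mathcal U})$. Decodability gives

$$H(X_d\mid G)\ge H(W_{\mathcal R}\mid O)=|\mathcal R|-I(W_{\mathcal R};O).$$

Since the files are independent,

$$I(W_{\mathcal R};O)\le\sum_{f\in\mathcal R}I(W_f;O\mid W_1,\dots,W_{f-1}).$$

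Given $\mathcal U$, a rare file $f$ lies in $\mathcal R$ with probability at most $Nnq_f/T\le N\eta^2/(T(M+1))$. Also $I(W;O)\le I(W;G)+NM$, $\mathbb EN\le T$ and $\mathbb EN^2\le T(T+1)$. Hence

$$\mathbb E\,I(W_{\mathcal R};O)\le\frac{\eta^2}{M+1}\big(I(W;G)+(T+1)M\big).$$

Finally, $\mathbb E|\mathcal R|=\sum_{f\text{ rare}}(1-(1-q_f)^{n'})\ge(1-\eta)(1-\eta^2)T$. Combining these bounds proves the lemma. ∎

If $\ell=0$, the theorem follows from Lemma 1 with constant $G$. Assume $\ell\ge1$, and put

$$\rho=\frac{\ell}{M+1},\qquad x_i=2\rho(1-\eta)^{i-1},\qquad \lambda_i=\frac{x_i}{\ell}\qquad(1\le i\le r).$$

By the choice of $r$, we have $\eta\rho/2\le x_r\le\eta\rho$.

### Step 1: Choosing a user and a chain of observations

A *chain* is a jointly distributed sequence of observations $\mathbf G=(G_1,\dots,G_r)$, each refining the previous one. Let $G_0$ be constant and let $G_{r+1}=(G_r,W)$.

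For a prefix $\pi$ of the request vector, let $g_\pi(G)$ be the average of $H(X_d\mid G)$ over $d$, conditioned on $d$ starting with $\pi$. Define

$$\Psi_\pi(\mathbf G)=\sum_{i=1}^r\eta^i\big[g_\pi(G_i)+\lambda_iI(W;G_i)\big],\qquad \Phi_\pi=\inf_{\mathbf G}\Psi_\pi(\mathbf G).$$

All $\Phi_\pi$ are nonnegative. The constant chain shows that $\Phi_\emptyset\le2\eta\bar R$. By telescoping, there is a user $j\le\lceil\eta n\rceil$ with

$$\mathbb E\big[\Phi_{(d_1,\dots,d_{j-1})}-\Phi_{(d_1,\dots,d_j)}\big]\le2\bar R/n .$$

Fix $\xi>0$. For each $\pi=(d_1,\dots,d_{j-1})$, choose a chain $\mathbf G$ with $\Psi_\pi(\mathbf G)\le\Phi_\pi+\xi$. This chain does not depend on $d_j$. Write $\pi a$ for $\pi$ extended by $d_j=a$, and put

$$\tau_{\pi a}=\Psi_{\pi a}(\mathbf G)-\Phi_{\pi a}\ge0,\qquad \tau_\pi=\frac1\ell\sum_{a\le\ell}\tau_{\pi a}.$$

We have $\Psi_\pi=\sum_aq_a\Psi_{\pi a}$, and $q_a\ge q_\ell$ for $a\le\ell$. Therefore

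$$\mathbb E\,\tau_\pi\le\frac{2\bar R/n+\xi}{\ell q_\ell}.\tag{5}$$

In Steps 2 and 3, $\pi$ and its chain are fixed. Put

$$w_i=I(W_1,\dots,W_\ell;\,G_{i+1}\mid G_i)\quad(0\le i\le r),\qquad\text{so that}\qquad\sum_{i=0}^rw_i=\ell .$$

### Step 2: Bounding the rate

Replacing $G_i$ by $G_{i-1}$ gives another chain. Near-optimality of $\mathbf G$ therefore implies

$$g_\pi(G_{i-1})-g_\pi(G_i)\ge\lambda_iI(W;G_i\mid G_{i-1})-\xi\eta^{-i}.$$

Sum over $i$, and write $O(\xi)$ for terms that vanish with $\xi$ when all else is fixed. We obtain

$$g_\pi(G_0)\ge g_\pi(G_r)+\frac1\ell\sum_{i=0}^{r-1}x_{i+1}w_i-O(\xi).\tag{6}$$

The same sum gives $\lambda_rI(W;G_r)\le g_\pi(G_0)+O(\xi)$, where $\lambda_r\ge\eta/(2(M+1))$. At least $(1-\eta)n$ requests are not fixed by $\pi$. Lemma 1 now yields

$$g_\pi(G_r)\ge(1-2\eta)T-\eta-2\eta\,g_\pi(G_0)-O(\xi).\tag{7}$$

### Step 3: Bounding the cache size

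Fix $a\le\ell$. Put $U=(Z_j,W_a)$ and $z_i(a)=I(U;G_{i+1}\mid G_i)$ for $1\le i\le r$.

Fix $i$. Draw $\widetilde G$ from the conditional law of $G_{i+1}$ given $(U,G_i)$, independently of everything else given $(U,G_i)$. For $i\le k\le r$,

$$I(W;\widetilde G\mid G_k)=H(\widetilde G\mid G_k)-H(\widetilde G\mid U,G_i)\le I(U;\widetilde G\mid G_i)=z_i(a).$$

For every $d$ that starts with $\pi a$, the variable $Y_{j,d}$ is a function of $X_d$ and also a function of $U$. Since $(U,G_i,\widetilde G)$ has the same law as $(U,G_i,G_{i+1})$,

$$I(X_d;\widetilde G\mid G_i)\ \ge\ I(Y_{j,d};\widetilde G\mid G_i)\ =\ I(Y_{j,d};G_{i+1}\mid G_i).\tag{8}$$

Append $\widetilde G$ to each of $G_i,\dots,G_r$. The result is a chain, so this change lowers $\Psi_{\pi a}$ by at most $\tau_{\pi a}$. The change does not increase any $g_{\pi a}(G_k)$. It increases the weighted cost terms by at most

$$\sum_{k\ge i}\eta^k\lambda_kz_i(a)\le\frac{\eta^i\lambda_iz_i(a)}{1-\eta}.$$

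By (8), it follows that

$$\mathbb E\big[I(Y_{j,d};G_{i+1}\mid G_i)\,\big|\,\pi a\big]\le\frac{\lambda_iz_i(a)}{1-\eta}+\eta^{-i}\tau_{\pi a}.$$

Sum this over $i=k,\dots,r$. The left side becomes the average of $H(Y_{j,d}\mid G_k)$, which is at least $H(W_a\mid Z_j,G_k)$ by decodability. Thus

$$H(W_a\mid Z_j,G_k)\le\sum_{i\ge k}\frac{\lambda_iz_i(a)}{1-\eta}+2\eta^{-r}\tau_{\pi a}.\tag{9}$$

Let $z_i$ be the average of $z_i(a)$ over $a\le\ell$. For each $a$ we have $H(Z_j\mid G_k)\le H(U\mid G_k)=\sum_{i\ge k}z_i(a)$. Since $G_k$ does not depend on $a$,

$$\sum_{a\le\ell}H(W_a\mid Z_j,G_k)\ge H(W_1,\dots,W_\ell\mid G_k)-H(Z_j\mid G_k)\ge\sum_{i\ge k}(w_i-z_i).$$

Summing (9) over $a\le\ell$ therefore gives, for $1\le k\le r$,

$$\sum_{i\ge k}\Big(1+\frac{x_i}{1-\eta}\Big)z_i\ \ge\ \sum_{i\ge k}w_i-2\ell\eta^{-r}\tau_\pi .$$

Put $\beta_0=0$ and $\beta_i=(1-\eta)/(1+x_i)$, which increases with $i$. Multiply the last inequality by $\beta_k-\beta_{k-1}$ and sum over $k$. Since $\beta_i(1+x_i/(1-\eta))\le1$ and $\sum_iz_i\le M+1$, we obtain

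$$M+1\ \ge\ \sum_{i=0}^r\beta_iw_i-2\ell\beta_r\eta^{-r}\tau_\pi .\tag{10}$$

### Step 4: Combining the bounds

Put $x_{r+1}=0$. We claim that

$$1+x_{i+1}+\rho^2\beta_i\ge(2-3\eta)\rho\qquad(0\le i\le r).\tag{11}$$

For $i=0$ this follows from $x_1=2\rho$. For the other indices we use $y+\rho^2/y\ge2\rho$ with $y=1+x_i$. When $1\le i<r$, the left side of (11) is at least $2(1-\eta)\rho$. When $i=r$, it is at least $(1-\eta)(2\rho-x_r)\ge(2-3\eta)\rho$.

Multiply (10) by $\rho^2/\ell$, which makes its left side equal to $\rho$. Add (6) and the identity $1=\sum_iw_i/\ell$. By (11) and $\rho\beta_r\le2/\eta$,

$$g_\pi(G_0)+1\ge(1-3\eta)\rho+g_\pi(G_r)-4\rho\,\eta^{-r-1}\tau_\pi-O(\xi).$$

Insert (7), average over $\pi$, and let $\xi\to0$. We have $\mathbb E\,g_\pi(G_0)=\bar R$. By (5), the term containing $\tau_\pi$ contributes at most $8\eta^{-r-1}\bar R/\theta_\ell\le\eta\bar R$. Hence

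$$(1+3\eta)(\bar R+1)\ge(1-3\eta)(\rho+T).$$

Since $(1-3\eta)/(1+3\eta)\ge1-6\eta$, the theorem follows. ∎

## Appendix B. An Inequality for Split Side Information

In this appendix $W$ has an arbitrary distribution, and each $Z_u$ is a function of $W$. Suppose that for every $d\in[m]^n$ there are functions $P$, $N_v$ and $D_{uv}$ of $W$, depending on $d$, such that for all $u,v\in[n]$:

- (S1) $W_{d_v}$ is a function of $N_v$;
- (S2) $D_{uv}$ is a function of $N_v$, and also a function of $Z_u$;
- (S3) $W_{d_u}$ is a function of $(P,D_{u1},\dots,D_{un})$.

Define

$$\Delta_d=\sum_{v=1}^nH(N_v)-H(N_1,\dots,N_n\mid P).$$

**Lemma 2.** Fix $d$ and $i\in[n]$. Any observations $G_i,\dots,G_n$ have refinements $G_i',\dots,G_n'$ such that

$$\sum_{v=i}^n\big[H(W\mid G_v)-H(W\mid G'_v)\big]\le\Delta_d,\tag{12}$$

and, for every $u\ge i$,

$$\sum_{v=i}^{u-1}\big[H(Z_u\mid G_v)-H(Z_u\mid G_v')\big]\ge H(W_{d_u}\mid Z_u,G'_u).\tag{13}$$

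Here only the joint law of each individual observation with $W$ matters.

*Proof.* Put $P'=(P,N_1,\dots,N_{i-1})$ and $N=(N_i,\dots,N_n)$. By subadditivity,

$$\Delta':=\sum_{v\ge i}H(N_v)-H(N\mid P')\le\Delta_d .$$

Draw $(P',N)$ from its joint law. Then, independently for each $v\ge i$, draw a pair $(W^{(v)},G_v)$ from the conditional law of $(W,G_v)$ given $N_v$. Each pair has the original law of $(W,G_v)$. Put $G=(G_i,\dots,G_n)$, and regard

$$G_v'=(P',G,N_{v+1},\dots,N_n)$$

as an observation of $W^{(v)}$.

Given $(N_v,G_v)$, the library $W^{(v)}$ is independent of $G'_v$. So the $v$th term of (12) equals $H(N_v\mid G_v)-H(N_v\mid G_v')$. These terms sum to

$$\sum_vH(N_v\mid G_v)-H(N\mid P',G)=\Delta'-\sum_vI(N_v;G_v)+I(N;G\mid P').$$

This is at most $\Delta'$, because

$$I(N;G\mid P')=H(G\mid P')-\sum_vH(G_v\mid N_v)\le\sum_vI(N_v;G_v).$$

This proves (12).

For (13), put $D=(D_{ui},\dots,D_{u,u-1})$. By (S2), applied to $W^{(v)}$, the $v$th term is at least $H(D_{uv}\mid G_v)-H(D_{uv}\mid G_v')$. Subadditivity, and the chain rule in decreasing order of $v$, give respectively

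$$\sum_{v=i}^{u-1}H(D_{uv}\mid G_v)\ge H(D\mid G_u'),\qquad \sum_{v=i}^{u-1}H(D_{uv}\mid G_v')\le H(D\mid G'_u,N_u).$$

The left side of (13) is therefore at least

$$I(D;N_u\mid G'_u)\ge I(D;W_{d_u}\mid G_u',D_{uu})=H(W_{d_u}\mid G'_u,D_{uu}).$$

The inequality uses (S1) and (S2), and the equality uses (S3). Since $D_{uu}$ is a function of user $u$'s cache computed from $W^{(u)}$, (13) follows. ∎

**Proposition 1.** For $d$ uniform on $[m]^n$ and every $s\in[n]$,

$$\sum_{u=1}^nu\,H(Z_u)\ \ge\ \sum_{i=1}^s\big[(n-i+1)H(W)-i\,m\,\mathbb E\Delta_d\big].$$

*Proof.* Fix $d$. Let $d+t$ denote the vector obtained by adding $t$ to every request modulo $m$, and put $\bar\Delta=\sum_{t=1}^m\Delta_{d+t}$.

We maintain $n$ observations $\Gamma_1,\dots,\Gamma_n$, initially constant, and refine them in $s$ rounds. In round $i$, assign $\Gamma_{u-i+1}$ to user $u$ for each $u\ge i$. Then apply Lemma 2 successively for the demands $d+1,\dots,d+m$. Write $\Gamma_k^{(i)}$ for the observations after round $i$.

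By (12), each round lowers $\sum_kH(W\mid\Gamma_k)$ by at most $\bar\Delta$, and it increases no term. Hence

$$\sum_{k=1}^{n-i+1}H(W\mid\Gamma_k^{(i)})\ge(n-i+1)H(W)-i\bar\Delta .\tag{14}$$

During a round, each user requests every file once. Summing (13) over round $i$ and using subadditivity gives, for $u\ge i$,

$$\sum_{k=1}^{u-i}\big[H(Z_u\mid\Gamma_k^{(i-1)})-H(Z_u\mid\Gamma_k^{(i)})\big]\ge H(W\mid\Gamma^{(i)}_{u-i+1})-H(Z_u\mid\Gamma^{(i)}_{u-i+1}).$$

Define $\Pi_u^{(i)}=\sum_{k=1}^{u-i}H(Z_u\mid\Gamma_k^{(i)})$. Since $H(Z_u\mid\Gamma^{(i)}_{u-i+1})\le H(Z_u\mid\Gamma^{(i-1)}_{u-i+1})$, we get

$$\Pi_u^{(i-1)}-\Pi_u^{(i)}\ge H(W\mid\Gamma^{(i)}_{u-i+1}).$$

Sum over $i\le\min\{s,u\}$ and over $u$. Use $\Pi_u^{(0)}=uH(Z_u)$, $\Pi_u^{(i)}\ge0$ and (14). Finally, average over $d$, noting that $\mathbb E\bar\Delta=m\,\mathbb E\Delta_d$. ∎

## Appendix C. Proof of Theorem 2

The plan is to reveal a small part of the cells and files, after which Proposition 1 applies with $\mathbb E\Delta_d$ close to $\bar R$.

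### Step 1: Removing adaptivity

Each library determines a table listing the cells read by every user for every demand. The number of possible tables does not depend on $F$. Let $W$ be uniform on the libraries that give the most frequent table. Then $H(W)\ge m-o(1)$, inequality (1) still holds, and the cells read depend only on $d$.

Call the cells and the files *items*. There are at most $(n\Lambda+1)m$ items, each of entropy at most $b$. Write $C_J$ for the contents of a set $J$ of items. Let $A(d)$ consist of the requested files and all cells read for demand $d$. Then $|A(d)|\le K$.

### Step 2: Assigning items to requests

Fix $v\in[n]$ and $a\in[m]$, and work with the law of $d$ given $d_v=a$. We partition this probability space as follows.

While the unassigned event $\mathcal V$ has probability greater than $\delta$, choose an inclusion-maximal set $Q$ of items with

$$\Pr(Q\subseteq A(d)\mid\mathcal V)\ge\sigma^{-|Q|}.$$

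The empty set satisfies this condition, so $Q$ exists. Remove the event $\mathcal E=\mathcal V\cap\{Q\subseteq A(d)\}$, and put $Q_v(d)=Q$ on it. By maximality, every set $J$ disjoint from $Q$ satisfies

$$\Pr(J\subseteq A(d)\mid\mathcal E)\le\sigma^{-|J|}.\tag{15}$$

In particular, $Q$ contains file $a$. On the final residual event, which has probability at most $\delta$, let $Q_v(d)$ consist of file $a$ alone.

Each removed event has probability greater than $\delta\sigma^{-K}$. Hence the union $\mathcal H_{v,a}$ of all the sets $Q_v(d)$ with $d_v=a$ has at most $h=K\sigma^K/\delta$ items. By (4),

$$nbh\le\delta\sqrt m .\tag{16}$$

For each $d$, define

$$N_v=C_{Q_v(d)},\qquad \Theta=C_{A(d)\setminus\bigcup_vQ_v(d)},\qquad P=(X_d,\Theta).$$

Let $D_{uv}$ be the contents of user $u$'s cells in $Q_v(d)$. Conditions (S1)–(S3) hold.

### Step 3: Revealing a small set of items

Call an item *popular* if, for some $v$, it belongs to $\mathcal H_{v,d_v}$ with probability at least $m^{-1/2}$. There are at most $nh\sqrt m$ popular items.

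Let $\mathcal S$ contain each item independently with probability $p=\delta/(b(n\Lambda+1))$. Let $\Omega$ be the contents of the popular items and of the items in $\mathcal S$. Entropies below are computed for fixed $\mathcal S$, and $\mathbb E$ also averages over $\mathcal S$. By (16),

$$\mathbb E\,H(\Omega)\le2\delta m .\tag{17}$$

We claim that, for each $v$,

$$\mathbb E\,I\big(N_v;\ \Theta,(N_{v'})_{v'\ne v}\mid\Omega\big)\le3\delta .\tag{18}$$

First consider the nonpopular items that lie both in $Q_v(d)$ and in $Q_{v'}(d)$ for some $v'\ne v$. The requests $d_v$ and $d_{v'}$ are independent, so the expected number of such items is at most $nh/\sqrt m$. By (16), they contribute at most $\delta$ to (18).

It remains to bound $\mathbb E\,I(N_v;C_B\mid\Omega)$, where $B=A(d)\setminus Q_v(d)$. On the residual events, $N_v$ is a single file, so they contribute at most $\delta$.

Now condition on a removed event $\mathcal E$ with set $Q$. For a set $J$ of items, let $\psi(J)\in[0,Kb]$ be the entropy of $C_Q$ given $C_J$ and the popular items. Then

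$$I(N_v;C_B\mid\Omega)=\psi(\mathcal S)-\psi(\mathcal S\cup B).$$

The likelihood ratio of $\mathcal S\cup B$ with respect to $\mathcal S$, evaluated at $J$, is $\mathbb E_B[\,p^{-|B|}\mathbf 1\{B\subseteq J\}]$. Let $B'$ be an independent copy of $B$. By (15), the second moment of this ratio is

$$\mathbb E\,p^{-|B\cap B'|}\le\mathbb E_B\sum_{J\subseteq B}p^{-|J|}\Pr(J\subseteq B')\le\Big(1+\frac1{p\sigma}\Big)^K\le1+\frac{2\delta^2}{(Kb)^2}.$$

The last step uses $K/(p\sigma)=\delta^2/(Kb)^2\le1$. The total variation distance between $\mathcal S\cup B$ and $\mathcal S$ is therefore at most $\delta/(Kb)$. Hence $\mathbb E[\psi(\mathcal S)-\psi(\mathcal S\cup B)]\le\delta$, which proves (18).

### Step 4: Conclusion

Conditioned on $\Omega$, the quantity $\Delta_d$ equals

$$\sum_{v=1}^nI(N_v;\Theta,N_{v+1},\dots,N_n\mid\Omega)+I(N_1,\dots,N_n;X_d\mid\Theta,\Omega).$$

By (18), its expectation is at most $3n\delta+\bar R$.

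Apply Proposition 1 to the conditional law of $W$ for each value of $(\mathcal S,\Omega)$, and average. Use $H(Z_u\mid\Omega)\le M$, (17) and (1), and let $F\to\infty$. For a scheme of rate $R$ we obtain

$$\frac{n(n+1)}2M\ \ge\ m\sum_{i=1}^s\big[(n-i+1)(1-2\delta)-i(R+3n\delta)\big].$$

Divide by $ms(s+1)/2$ and use $(2n-s+1)/(s+1)\le n$. This gives

$$R\ge\frac{2n-s+1}{s+1}-\frac{n(n+1)}{s(s+1)}\cdot\frac Mm-5n\delta .$$

Maximizing over $s\in[n]$ and using (2) completes the proof. ∎
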